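# A short proof of the Einstein relation for a quantum particle coupled to an array of heat baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Roeck, Fröhlich and Schnelli proved the Einstein relation and return to equilibrium for a lattice quantum particle weakly coupled to independent thermal Bose fields. We give a short, self-contained proof of both results. A golden-rule computation and a discrete renewal identity show that the particle forgets its past exponentially fast, uniformly in the driving force. An entropy inequality identifies the limit at zero force with the Gibbs state. The Einstein relation then follows from a Taylor expansion at finite time and Kubo's identity. The argument also removes the time averages from the known results on the driven system.

## 1. Model and results

### 1.1 The model

We use the model of [1, 2]. Let $X$ be the position operator on $\ell^2(\mathbb Z^d)$. Let $\mathcal C=C(\mathbb T^d)$ with the supremum norm, and normalize Lebesgue measure on $\mathbb T^d$ to have mass one. We identify $f\in\mathcal C$ with the Fourier multiplier $f(P)$, so that
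$$e^{-iq\cdot X}f(P)e^{iq\cdot X}=f(P+q).\tag{1}$$
Thus $\mathcal C$ is the algebra $\mathfrak A_{\rm ti}$ of [2]. The kinetic energy is $T=\varepsilon(P)$, and the velocity is $V=i[T,X]=\nabla\varepsilon(P)$.

In the box $\Lambda=\mathbb Z^d\cap[-L/2,L/2]^d$ the particle space is $\ell^2(\Lambda)$. Each particle observable $O$ is replaced by $1_\Lambda O1_\Lambda$, without change of notation. This preserves (1) and the identity $V=i[T,X]$.

Each site $x$ carries bosonic modes $a_{x,p}$, $p\in(2\pi/L)\mathbb Z^d$, with energies $\omega_p=|p|+\delta_{p,0}$. The Hamiltonian with force $F\in\mathbb R^d$ is
$$H=T-F\cdot X+H_R+\lambda I,\qquad H_R=\sum_{x,p}\omega_pa^*_{x,p}a_{x,p},\qquad I=\sum_x|x\rangle\langle x|\otimes\Psi_x .$$
Here $\Psi_x=\sum_p\phi_L(p)(a_{x,p}+a^*_{x,p})$ and $\phi_L=(2\pi/L)^{d/2}\phi$, with $\phi$ real and radial.

Let $\rho_R\propto e^{-\beta H_R}$ be the thermal state of the baths. Their correlation function is
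$$h_L(t)=\operatorname{Tr}\big(\rho_R\Psi_xe^{itH_R}\Psi_xe^{-itH_R}\big)=\sum_p\phi_L(p)^2\Big(\frac{e^{-it\omega_p}}{e^{\beta\omega_p}-1}+\frac{e^{it\omega_p}}{1-e^{-\beta\omega_p}}\Big).$$
Let $h(t)$ be the corresponding integral over $p\in\mathbb R^d$, with $\phi(p)$ and $|p|$ in place of $\phi_L(p)$ and $\omega_p$. We assume:

* **(A)** $\varepsilon$ is real, even and real-analytic, and $e\cdot\nabla\varepsilon\not\equiv0$ for every $e\in\mathbb R^d\setminus\{0\}$.
* **(B)** The $h_L$ are uniformly bounded and converge pointwise to $h\not\equiv0$. There is $g>0$ with $|h(t)|\le Ce^{-g|t|}$. The numbers $\Sigma_L=\sum_p\phi_L(p)^2/\omega_p$ are bounded.

These are the hypotheses of [2], except that we assume nothing at complex times. The necessary condition $h\not\equiv0$ is explicit in [3] and tacit in [2].

Write $O(t)=e^{itH}Oe^{-itH}$. Let $\rho$ be an exponentially localized density matrix on $\ell^2(\mathbb Z^d)$, that is, $|\rho(x,y)|\le Ce^{-c(|x|+|y|)}$ for some $c>0$. We write $\langle\cdot\rangle^L_\rho$ for the product of its normalized truncation with $\rho_R$. For $F=0$, we write $\langle\cdot\rangle_\beta^L$ for the coupled Gibbs state, proportional to $e^{-\beta H}$. Dropping the superscript means taking $L\to\infty$.

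### 1.2 The theorem

**Theorem.** *There are $\lambda_0,F_0,\gamma,C>0$ such that the following holds for $0<|\lambda|\le\lambda_0$, $|F|\le F_0$ and every exponentially localized $\rho$. All the thermodynamic limits below exist.*

**(a) Drift and diffusion.** *There are a probability measure $\zeta_F$ on $\mathbb T^d$ and a real symmetric matrix $D(F)$, both independent of $\rho$, such that*
$$|\langle O(t)\rangle_\rho-\zeta_F(O)|\le C\|O\|e^{-\gamma\lambda^2t}\qquad(O\in\mathcal C,\ t\ge0).$$
*With $v=v(F)=\zeta_F(\nabla\varepsilon)$, as $t\to\infty$,*
$$\langle X(t)\rangle_\rho=vt+O(1),\qquad\big\langle(X^\mu(t)-v^\mu t)(X^\nu(t)-v^\nu t)\big\rangle_\rho=2D^{\mu\nu}(F)\,t+O(1).$$

**(b) Return to equilibrium.** *Let $F=0$ and $0\le t_1\le\dots\le t_m$, and let $O_1,\dots,O_m\in\mathcal C$ have norm at most one. Put $\mathbf O_{a,b}=O_b(t_b)\cdots O_a(t_a)$. Then*
$$|\langle\mathbf O_{1,m}\rangle_\rho-\langle\mathbf O_{1,m}\rangle_\beta|\le Ce^{-\gamma\lambda^2t_1},$$
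$$|\langle\mathbf O_{1,m}\rangle_\beta-\langle\mathbf O_{j+1,m}\rangle_\beta\langle\mathbf O_{1,j}\rangle_\beta|\le Ce^{-\gamma\lambda^2(t_{j+1}-t_j)}\qquad(1\le j<m).$$

**(c) Einstein relation.** *The drift $v$ is differentiable at $F=0$, and*
$$\frac{\partial v^\nu}{\partial F^\mu}(0)=\beta D^{\mu\nu}(0),\qquad D^{\mu\nu}(0)=\frac12\int_{\mathbb R}\langle V^\mu(t)V^\nu\rangle_\beta\,dt .$$

With $F=\lambda^2\chi$, part (c) is Theorem 3.6 of [2], and part (b) is its Theorem 3.3. These are the two main results of that paper.

One normalization in [2] needs correcting. The Abel limit printed in its Theorem 3.5 as the definition of $D$ equals our $2D$, by (a). It must be multiplied by $1/2$ for the two formulas of Theorem 3.6 to hold. We use the normalization of Theorem 3.6.

### 1.3 Previous work and what is new

De Roeck, Fröhlich and Pizzo [3] proved diffusion and exponential relaxation of the momentum distribution at $F=0$. De Roeck, Fröhlich and Schnelli [1] treated $|F|\le c\lambda^2$. They obtained the steady state as an ergodic mean and the diffusion matrix as an Abel limit. Their proof of (b) and (c) in [2] relies on both [1] and [3]. To our knowledge it is the only previous proof.

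The present proof uses no result of these papers. It makes the following replacements.

| Task | In [1–3] | Here |
|---|---|---|
| Bounding diagrams | Propagation estimates and sums over lattice walks | Averages of products of unitaries |
| Long-time behaviour | Fibered pseudo-resolvents and spectral theory of a Boltzmann operator | One second-order computation and an induction |
| Coupled Gibbs state | Imaginary-time expansion and boundary estimates | An entropy inequality |
| Differentiating $v$ | Asymptotic perturbation theory for unbounded operators | Taylor's formula at time $\lvert F\rvert^{-1/5}$ |
| Kubo formula | Complex-time correlations and Phragmén–Lindelöf | A real-time convolution |

Part (a) also improves on [1]: no time average is needed, and $F_0$ does not depend on $\lambda$. We do not reprove the additional statements of [1] on analyticity of the density of $\zeta_F$ and on non-degeneracy at $F\ne0$. They are not part of (b) or (c). Section 7, which the proof does not use, shows that $D(0)$ is positive definite.

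Several ideas are borrowed. The Dyson–Wick expansion is also the starting point of [1–3]. Discretizing time on the scale $\lambda^{-2}$ and exploiting cancellations due to unitarity follows De Roeck and Kupiainen [4]. The contraction of oscillations is the Doeblin–Dobrushin argument [5]. The use of an entropy inequality is familiar from hydrodynamic limits [6]. Comparison at a force-dependent time is familiar from classical Einstein relations [7]. The identity in Section 6 is Kubo's [8].

Throughout, $|\lambda|\le1$. In Sections 2 and 3, constants depend only on $d,\varepsilon,\phi,\beta$ unless indicated otherwise.

## 2. The expansion

A *word* $w$ is a finite list of *insertions* $(t_j,A_j,B_j)$, where $t_1\le\dots\le t_m$ and $A_j,B_j$ lie in the unit ball of $\mathcal C$. Fix a word and times $s\le t$. Discard the insertions with times outside $[s,t)$, renumber the others, and set
$$Z^L_{s,t}O=\mathbb E\big[A_1(t_1-s)\cdots A_m(t_m-s)\,O(t-s)\,B_m(t_m-s)\cdots B_1(t_1-s)\big].\tag{2}$$
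Here $\mathbb E$ is the partial expectation over the baths in the state $\rho_R$.

A *line* is a pair $(u,u')$ with $s<u<u'<t$. It *covers* the times strictly between $u$ and $u'$. A *diagram* $\Gamma$ is a finite set of lines. We integrate over diagrams by
$$\int d\Gamma=\sum_{n\ge0}\frac1{n!}\int\prod_{j=1}^n du_j\,du_j' .$$
For a nonnegative function $y$ of one line,
$$\int d\Gamma\prod_{(u,u')\in\Gamma}y(u,u')=\exp\iint y(u,u')\,du\,du'.\tag{3}$$

To define the *amplitude* $\mathcal A(\Gamma)$, give each line a momentum $q\in\mathbb T^d$ and place the following maps on the time axis:
$$\begin{aligned}
&\text{at }u:&&O\mapsto h(u'-u)\,e^{iq\cdot X}O-\overline{h(u'-u)}\,Oe^{iq\cdot X},\\
&\text{at }u':&&O\mapsto-\lambda^2[e^{-iq\cdot X},O],\\
&\text{at }t_j:&&O\mapsto A_jOB_j .
\end{aligned}$$
Fill each gap of length $\sigma$ in $[s,t]$ with the map $O\mapsto e^{i\sigma H_S}Oe^{-i\sigma H_S}$, where $H_S=T-F\cdot X$. Compose all the maps, with the earliest on the left, and integrate over the momenta. Since the exponentials are unitary,
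$$\|\mathcal A(\Gamma)\|\le\prod_{(u,u')\in\Gamma}4\lambda^2|h(u'-u)|.\tag{4}$$

**Lemma 1.** *For $O\in\mathcal C$, the operator $Z^L_{s,t}O$ converges strongly to*
$$Z_{s,t}O:=\int d\Gamma\,\mathcal A(\Gamma)O .$$
*The map $Z_{s,t}$ preserves $\mathcal C$ and has norm at most one. If $[s,t)$ contains no insertion, then $Z_{s,t}1=1$.*

*Proof.* Write (2) in the interaction picture and iterate Duhamel's formula, starting from the right. By Wick's rule, a product of $n$ fields applied to $\rho_R^{1/2}$ has Hilbert–Schmidt norm at most $C^n\sqrt{n!}$. The $n$-th remainder is therefore at most $C_L^n(t-s)^n/\sqrt{n!}$, so the Dyson series converges to (2).

Its terms are nested commutators with $i\lambda I$, with earlier times further outside. Apply Wick's rule. Consider a pair of fields at times $u<u'$ and sites $x,x'$. It gives $\delta_{xx'}h_L(u'-u)$ if the earlier field multiplies from the left, and the complex conjugate otherwise. Now use
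$$\sum_x|x\rangle\langle x|\otimes|x\rangle\langle x|=\int e^{iq\cdot X}\otimes e^{-iq\cdot X}\,dq .$$
This gives the stated series, with $h_L$ in place of $h$ and with truncated particle operators.

The truncated elements of $\mathcal C$ converge strongly and are uniformly bounded. The same holds for $e^{i\sigma(1_\Lambda T1_\Lambda-F\cdot X)}$, by Duhamel's formula. Hence each term converges strongly. By (3), (4) and the uniform bound on $h_L$, dominated convergence applies. The norm bound and the identity $Z_{s,t}1=1$ are inherited from (2).

Finally, (1) gives, in infinite volume,
$$e^{itH_S}=\Phi_t(P)e^{-itF\cdot X},\qquad\Phi_t(k)=\exp\Big(i\int_0^t\varepsilon(k+\sigma F)\,d\sigma\Big).\tag{5}$$
So each integrand is a sum of products of elements of $\mathcal C$ and unitaries $e^{iq\cdot X}$ whose momenta add up to zero. By (1) it belongs to $\mathcal C$. By dominated convergence, so does the integral. ∎

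For a word with nonnegative times, put $G(w)=Z_{0,t}1$, where $t$ is any time beyond the last insertion. Lemma 1 gives
$$\langle A_1(t_1)\cdots A_m(t_m)B_m(t_m)\cdots B_1(t_1)\rangle_\rho=\operatorname{Tr}\rho\,G(w).\tag{6}$$

We also need the state $\langle\cdot\rangle^L_{\rm u}$ with density matrix $|\Lambda|^{-1}1\otimes\rho_R$. For $F=0$, *its correlations converge to (6) with $\rho=|0\rangle\langle0|$.* Indeed, $\langle x|Z^L_{0,t}1|x\rangle$ is the matrix element at $0$ of the same series with $\Lambda-x$ in place of $\Lambda$. The convergence proof applies whenever $1_{\Lambda-x}\to1$ strongly. Convergence is therefore uniform over the sites at distance at least $\sqrt L$ from the boundary, and these form a fraction $1-o(1)$ of $\Lambda$.

## 3. Loss of memory

Let $\operatorname{osc}f=\sup_{k,k'}|f(k)-f(k')|$. If a linear map $K$ on $\mathcal C$ satisfies $K1=0$, then subtracting a value of $f$ gives
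$$\|Kf\|\le\|K\|\operatorname{osc}f.\tag{7}$$

### 3.1 One time step contracts

**Lemma 2.** *There are $\tau\in(0,1]$, $\delta\in(0,\frac14]$ and $F_0>0$ with the following property. Let $\lambda\ne0$ be small, $|F|\le F_0$ and $\ell=\tau/\lambda^2$. Then, for the empty word,*
$$\operatorname{osc}(Z_{0,\ell}f)\le(1-2\delta)\operatorname{osc}f .$$

*Proof.* Define the golden-rule rates
$$r(k,k')=\psi\big(\varepsilon(k')-\varepsilon(k)\big),\qquad\psi(\xi)=2\operatorname{Re}\int_0^\infty h(s)e^{is\xi}\,ds .$$
The function $h$ is positive definite, nonzero and exponentially decaying. So $\psi$ is nonnegative and real-analytic, with at most countably many zeros. The level sets of the nonconstant analytic function $\varepsilon$ are null sets. Hence $r(k,\cdot)>0$ almost everywhere, for each $k$. By continuity and compactness,
$$c_0:=\min_{k_1,k_2}\int\min\{r(k_1,k'),r(k_2,k')\}\,dk'>0.$$

Now expand $Z_{0,\ell}f$. The empty diagram gives $\tilde f=f(\cdot+\ell F)$. By (4), the diagrams with at least two lines contribute $O(\tau^2)\|f\|$.

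Put $b_u=e^{iuH_S}e^{iq\cdot X}e^{-iuH_S}$. A single line $(u,u')$ contributes
$$-\lambda^2\int\Big(h(u'-u)\,b_u[b_{u'}^*,\tilde f]-\overline{h(u'-u)}\,[b_{u'}^*,\tilde f]\,b_u\Big)dq .$$
Let $\alpha(k,k')=\int_u^{u'}[\varepsilon(k'+\sigma F)-\varepsilon(k+\sigma F)]\,d\sigma$. By (1) and (5), for every $f\in\mathcal C$,
$$(b_ufb_{u'}^*)(k)=e^{i\alpha(k,k-q)}f(k-q),\qquad(b_{u'}^*fb_u)(k)=e^{-i\alpha(k,k+q)}f(k+q).$$
The one-line diagrams therefore add up to $\int J(k,k')[\tilde f(k')-\tilde f(k)]\,dk'$, where
$$J(k,k')=2\lambda^2\operatorname{Re}\iint_{0<u<u'<\ell}h(u'-u)\,e^{i\alpha(k,k')}\,du\,du'.$$

Replacing $\sigma$ by $u$ in the integrand of $\alpha$ changes $\alpha$ by $O(|F|(u'-u)^2)$. Extending the $u'$-integral to infinity changes $J$ by at most $2\lambda^2\int_0^\infty s|h(s)|\,ds$. Thus, uniformly in $k,k'$,
$$J=J_0+O(\tau|F|+\lambda^2),\qquad J_0(k,k')=\lambda^2\int_0^\ell r(k+uF,k'+uF)\,du .$$
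Put $Qf(k)=f(k)+\int J_0(k,k')[f(k')-f(k)]\,dk'$. We have shown that
$$\|Z_{0,\ell}f-Q\tilde f\|\le C(\tau^2+\tau|F|+\lambda^2)\|f\|.\tag{8}$$

If $\tau\max r\le1$, then $Q$ is a Markov operator. Any two of its transition probabilities share a mass of at least
$$\int\min\{J_0(k_1,k'),J_0(k_2,k')\}\,dk'\ge c_0\tau .$$
Hence $\operatorname{osc}Q\tilde f\le(1-c_0\tau)\operatorname{osc}f$. Both maps in (8) fix constants, so (7) gives
$$\operatorname{osc}(Z_{0,\ell}f)\le\big[1-c_0\tau+C(\tau^2+\tau|F|+\lambda^2)\big]\operatorname{osc}f .$$
Choose $\tau$ and $F_0$ small, and then $\lambda$ small. The claim follows with $\delta=c_0\tau/4$. ∎

### 3.2 Lines rarely connect different steps

Fix these $\tau,\delta,F_0$, and call $\ell\mathbb Z$ the *grid*. For any word, let $K_{s,t}$ be the part of $Z_{s,t}$ coming from the diagrams that cover every grid point in $(s,t)$.

Let $a,b,c$ range over $s$, $t$ and the grid points between them. For each fixed $c<t$,
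$$Z_{s,t}=\sum_{a\le c<b}Z_{s,a}K_{a,b}Z_{b,t}.\tag{9}$$
To see this, let $a$ be the last uncovered point with $a\le c$, and $b$ the first uncovered point with $b>c$. Both the amplitude and the measure $d\Gamma$ factorize at uncovered points.

**Lemma 3.** *Let $\lambda$ be small, and let $(s,t)$ contain $N$ grid points. Then, for every word, $\|K_{s,t}\|\le\eta^N$ with $\eta=C\lambda^2$.*

*Proof.* For $N=0$ this is Lemma 1. Let $N\ge1$, and let $n(u,u')$ be the number of grid points covered by a line. In a contributing diagram these numbers add up to at least $N$. By (3) and (4),
$$\|K_{s,t}\|\le\lambda^{2N}\exp\iint4\lambda^{2-2n(u,u')}|h(u'-u)|\,du\,du'.$$
Since $t-s\le2N\ell$, the lines with $n=0$ contribute at most $CN$ to the exponent.

A line of length $\sigma$ has $n\le1+\sigma/\ell$. For small $\lambda$ this gives
$$\lambda^{2-2n}\le|\lambda|^{-2\sigma/\ell}\le e^{g\sigma/2}.$$
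If $n\ge1$, the starting point of the line lies in a set of measure at most $N\sigma$. So the lines with $n\ge1$ contribute at most $4N\int_0^\infty\sigma|h(\sigma)|e^{g\sigma/2}d\sigma\le CN$. ∎

### 3.3 The main estimate

**Proposition 4.** *Let $\lambda\ne0$ be small and $|F|\le F_0$. For each nonempty word $w$ there is a number $\Omega(w)$, with $|\Omega(w)|\le1$ and invariant under time shifts of $w$, such that the following holds. If $w'$ is a possibly empty word with times in $[0,s]$, and $w$ starts at time $t\ge s\ge0$, then their concatenation satisfies*
$$\|G(w'w)-\Omega(w)G(w')\|\le Ce^{-\gamma\lambda^2(t-s)}.$$
*The constants $C,\gamma>0$ do not depend on $\lambda$, $F$ or the words.*

*Proof.* Measure time in units of $\ell$ and move the origin to the start of $w$. The grid is now $\mathbb Z$, and $w$ has its times in $[0,n)$ for some integer $n$. Put $\theta=1-\delta$, and take $\lambda$ so small that
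$$\sum_{i\ge1}(\eta/\theta)^i\le\delta/2.$$

*Step 1: the word $w$ alone.* For integers $j\le n$ let $f_j=Z_{j,n}1$, so that $\|f_j\|\le1$. Taking $c=s$ in (9) gives the renewal equation
$$f_j=Z_{j,j+1}f_{j+1}+\sum_{b=j+2}^nK_{j,b}f_b\qquad(j<n).$$
There are no insertions at negative times. For $j<a\le0$, the same identity applied to $Z_{j,a}1=1$ gives $\sum_{j<b\le a}K_{j,b}1=1$. Hence
$$K_{j,b}1=0\qquad(j+2\le b\le0).\tag{10}$$

We claim that $\operatorname{osc}f_j\le2\theta^{-j}$. This is trivial for $j\ge0$. Let $j<0$, and assume the claim for larger indices. For $b\ge j+2$,
$$\|K_{j,b}f_b\|\le2\eta^{b-j-1}\theta^{-b}.$$
This follows from Lemma 3, using (7) and (10) if $b\le0$, and $\|f_b\|\le1$ if $b>0$. Summing over $b$,
$$\|f_j-Z_{j,j+1}f_{j+1}\|\le\delta\theta^{-j-1}.\tag{11}$$
Lemma 2 now gives
$$\operatorname{osc}f_j\le2(1-2\delta)\theta^{-j-1}+2\delta\theta^{-j-1}=2\theta^{-j},$$
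which proves the claim.

Apply (7) to $Z_{j,j+1}-\mathrm{id}$ and use (11). This gives $\|f_j-f_{j+1}\|\le5\theta^{-j-1}$ for $j<0$. So $f_j$ converges as $j\to-\infty$ to a constant $\Omega(w)$, and
$$\|f_j-\Omega(w)\|\le C\theta^{-j}\qquad(j\le n).\tag{12}$$
This constant is shift invariant because the grid was attached to $w$.

*Step 2: adding the past.* In the new coordinates the initial time is $t_0=-t/\ell$. We may assume $t>s$. Let $m\ge0$ be the largest integer strictly less than $(t-s)/\ell$. Then the times of $w'$ lie in $[t_0,-m)$.

Apply (9) with $c=-m$ to both $w'w$ and $w'$. Writing $K$ and $K'$ for their respective kernels,
$$G(w'w)-\Omega(w)G(w')=\sum_{a\le-m<b}Z_{t_0,a}\big(K_{a,b}f_b-\Omega(w)K'_{a,b}1\big).$$
Each term has norm at most $C\eta^{b-a-1}\theta^{-b}$. For $b\le0$ this follows from $K_{a,b}=K'_{a,b}$, Lemma 3 and (12). For $b>0$, Lemma 3 suffices. Summing the two geometric series gives $C\theta^m$. This is the assertion, with $\gamma=\tau^{-1}\log(1/\theta)$. ∎

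## 4. Proof of (a)

For the word with the single insertion $(t,1,O)$, put $\zeta_F(O)=\Omega(w)$. It is the limit of $\langle O(t)\rangle_\rho$ as $t\to\infty$. So it extends to a positive normalized linear functional on $\mathcal C$, that is, a probability measure. Proposition 4 gives the first estimate in (a).

In the rest of Sections 4–6, $\lambda$ is fixed and $\kappa=\gamma\lambda^2$. Implicit constants may depend on $\lambda$ and $\rho$, but not on $F$.

Let $\tilde V=V-v$. Up to normalization, $\tilde V^\mu(t)\tilde V^\nu(s)$ is the product associated with a word of two insertions, whichever time is earlier. We apply Proposition 4 twice.

* With both insertions in $w$, the expectation equals a function $c^{\mu\nu}(t-s)$, independent of $\rho$, up to $O(e^{-\kappa\min(s,t)})$.
* With only the later insertion in $w$, the expectation is $O(e^{-\kappa|t-s|})$, because $\zeta_F(\tilde V)=0$.

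Since $\max(s,t)=\min(s,t)+|t-s|$, these estimates imply
$$c^{\mu\nu}(u)=O(e^{-\kappa|u|}),\qquad\langle\tilde V^\mu(t)\tilde V^\nu(s)\rangle_\rho=c^{\mu\nu}(t-s)+O(e^{-\kappa\max(s,t)/2}).\tag{13}$$

In finite volume, $X(t)-vt=X+\int_0^t\tilde V(s)\,ds$. The operators $\rho X^\mu$ and $X^\mu\rho$ have summable kernels, so their truncations converge in trace norm. We may therefore let $L\to\infty$ in the first two moments of this identity.

Terms containing no factor $\tilde V$ are constant. Terms containing exactly one are $O(1)$, since the corresponding $G(w)$ has norm $O(e^{-\kappa s})$. By (13), the remaining term is
$$\int_0^t\!\!\int_0^t\langle\tilde V^\mu(s)\tilde V^\nu(s')\rangle_\rho\,ds\,ds'=t\int_{\mathbb R}c^{\mu\nu}(u)\,du+O(1).$$
This proves (a), with
$$D^{\mu\nu}(F)=\frac12\int_{\mathbb R}c^{\mu\nu}(u)\,du.\tag{14}$$
The matrix is real and symmetric because the components of $X(t)$ are commuting self-adjoint operators. ∎

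## 5. Proof of (b)

Let $F=0$. We show that $\Omega$ is the thermodynamic limit of the Gibbs state.

We use two standard inequalities. Let $\mathcal K$ be self-adjoint with $\operatorname{Tr}e^{-\mathcal K}<\infty$.

* **Gibbs variational principle** [9]. If $\mathcal K$ has finite mean in the density matrix $\sigma$, then $\operatorname{Ent}(\sigma)-\operatorname{Tr}\sigma\mathcal K\le\log\operatorname{Tr}e^{-\mathcal K}$, with equality for $\sigma\propto e^{-\mathcal K}$. Here $\operatorname{Ent}$ is the von Neumann entropy.
* **Golden–Thompson inequality** [10]. If $B$ is bounded and self-adjoint, then $\operatorname{Tr}e^{-\mathcal K+B}\le\operatorname{Tr}(e^{-\mathcal K}e^B)$.

**Lemma 5.** *There is $C$, independent of $L$, such that every bounded self-adjoint operator $B$ of the coupled system satisfies*
$$\langle B\rangle^L_\beta\le C+\log\langle e^B\rangle^L_{\rm u}.$$

*Proof.* Put $W=T+\lambda I$ and $z(y)=\log\operatorname{Tr}e^{-\beta(H_R+yW)}$. On each subspace $X=x$, completing the square shows that $H_R+y\lambda I$ is unitarily equivalent to $H_R-y^2\lambda^2\Sigma_L$. Since $\|T\|\le\|\varepsilon\|$, we get $|z(y)-z(0)|\le C$ for $y=1,2$.

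Let $\sigma$ be the coupled Gibbs state. Both $H_R$ and $W$ have finite mean in $\sigma$, because $W$ is infinitesimally $H_R$-bounded. Put $\mathcal F=\operatorname{Ent}(\sigma)-\beta\langle H_R\rangle^L_\beta$. The two inequalities give
$$\mathcal F-\beta\langle W\rangle_\beta^L=z(1),\qquad\mathcal F-2\beta\langle W\rangle_\beta^L\le z(2),\qquad\mathcal F+\langle B\rangle_\beta^L\le z(0)+\log\langle e^B\rangle^L_{\rm u}.$$
The first two imply $\mathcal F\ge2z(1)-z(2)\ge z(0)-3C$. Insert this in the third. ∎

Let $A=\mathbf O_{1,m}$. Let $w$ be its word, with insertions $(t_j,1,O_j)$, and write $\Omega=\Omega(w)$. Put
$$Y=\frac1R\int_0^R\big(A(s)-\Omega\big)\,ds,\qquad\text{so that }\|Y\|\le2 .$$

Suppose $s'\ge s+t_m$. The word of $A(s)^*A(s')$ consists of the insertions $(s+t_j,O_j^*,1)$ followed by a shift of $w$. Proposition 4 and the last paragraph of Section 2 give
$$\lim_{L\to\infty}\big\langle(A(s)-\Omega)^*(A(s')-\Omega)\big\rangle^L_{\rm u}=O\big(e^{-\kappa(s'-s-t_m)}\big).$$
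The case $s\ge s'+t_m$ follows by conjugation. In all cases the expectation is bounded by $4$. Integrating over $s$ and $s'$,
$$\limsup_{L\to\infty}\langle Y^*Y\rangle^L_{\rm u}=O\big((1+t_m)/R\big).$$

The Gibbs state is stationary, so $\langle Y\rangle_\beta^L=\langle A\rangle^L_\beta-\Omega$. Apply Lemma 5 to $B=yY^*Y$ with $y>0$. Since $e^{yx}\le1+e^{4y}x$ for $0\le x\le4$,
$$y\,|\langle A\rangle_\beta^L-\Omega|^2\le y\langle Y^*Y\rangle^L_\beta\le C+e^{4y}\langle Y^*Y\rangle^L_{\rm u}.$$
Divide by $y$. Let $L\to\infty$, then $R\to\infty$, and then $y\to\infty$. We conclude that $\langle A\rangle_\beta$ exists and equals $\Omega(w)$.

The first estimate in (b) is now Proposition 4 with $w'$ empty. For the second, split the word after its $j$-th insertion, apply Proposition 4, and shift all times to $+\infty$. ∎

Stationarity gives $t\langle V\rangle^L_\beta=\langle X(t)-X\rangle_\beta^L=0$, so $v(0)=0$. Consequently, at $F=0$,
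$$c^{\mu\nu}(t)=\langle V^\mu(t)V^\nu\rangle_\beta.\tag{15}$$
For $t\ge0$ this follows from (b). For $t<0$, take adjoints and use stationarity. Together with (14), this proves the second formula in (c).

## 6. Proof of the Einstein relation

In this section $H_F$ denotes the Hamiltonian with force $F$, and $O(t)$ denotes evolution under $H_0$.

**Step 1: Taylor expansion at finite time.** Work in finite volume, and put $U_t=e^{-itF\cdot X}e^{-itH_F}$. By (1),
$$i\partial_tU_t=(H_0+\Delta_t)U_t,\qquad\Delta_t=\varepsilon(P+tF)-\varepsilon(P),$$
$$e^{itH_F}V^\nu e^{-itH_F}=U_t^*\,\partial_\nu\varepsilon(P+tF)\,U_t .$$
We have $\|\Delta_s\|\le Cs|F|$ and $\|\Delta_s-sF\cdot V\|\le Cs^2|F|^2$. Apply Duhamel's formula twice. The second-order remainder is bounded by $C(\int_0^t\|\Delta_s\|ds)^2$. Thus, for $t\ge1$ and uniformly in $L$,
$$\Big\|e^{itH_F}V^\nu e^{-itH_F}-V^\nu(t)-\sum_\mu F^\mu M_t^{\mu\nu}\Big\|\le C|F|^2t^4.\tag{16}$$
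Here, with $V^{\mu\nu}=\partial_\mu\partial_\nu\varepsilon(P)=-i[X^\mu,V^\nu]$,
$$M^{\mu\nu}_t=tV^{\mu\nu}(t)+i\int_0^ts\,[V^\mu(s),V^\nu(t)]\,ds=-i\int_0^t[X^\mu(s),V^\nu(t)]\,ds.\tag{17}$$
The second equality is an integration by parts.

The first expression in (17) involves only observables in $\mathcal C$. So (b), (13) and (15) give
$$\langle M_t^{\mu\nu}\rangle_\rho=\langle M_t^{\mu\nu}\rangle_\beta+O(t^2e^{-\kappa t/2}).$$
Take the expectation $\langle\cdot\rangle^L_\rho$ in (16) and let $L\to\infty$. The first estimate in (a) is uniform in $F$, and $v(0)=0$. Therefore
$$v^\nu(F)=\sum_\mu F^\mu\langle M^{\mu\nu}_t\rangle_\beta+O\big(|F|^2t^4+t^2e^{-\kappa t/2}\big).$$
With $t=|F|^{-1/5}$, the error is $o(|F|)$. It remains to prove that
$$\lim_{t\to\infty}\langle M_t^{\mu\nu}\rangle_\beta=\beta D^{\mu\nu}(0).\tag{18}$$

**Step 2: Kubo's identity.** In finite volume, let $E_n$ be the eigenvalues of $H_0$ and $p_n$ their Gibbs weights. Write $\xi=E_n-E_m$. In the eigenbasis,
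$$V^\mu_{mn}=-i\xi X^\mu_{mn},\qquad p_m-p_n=\frac{p_m+p_n}2\,\xi\,\hat\varphi(\xi),\qquad\hat\varphi(\xi):=\frac{2\tanh(\beta\xi/2)}\xi,$$
with $\hat\varphi(0)=\beta$. It follows that
$$\begin{aligned}
S_L(u):=\operatorname{Re}\langle V^\mu V^\nu(u)\rangle_\beta^L&=\sum_{m,n}\frac{p_m+p_n}2\,V^\mu_{mn}V^\nu_{nm}\,e^{iu\xi},\\
-i\langle[X^\mu,V^\nu(u)]\rangle^L_\beta&=\sum_{m,n}\frac{p_m+p_n}2\,V^\mu_{mn}V^\nu_{nm}\,e^{iu\xi}\,\hat\varphi(\xi).
\end{aligned}$$
Both sums converge absolutely, by Cauchy–Schwarz.

The function $\hat\varphi$ is even, and both it and its derivative lie in $L^2(\mathbb R)$. Hence $\hat\varphi(\xi)=\int\varphi(s)e^{-is\xi}ds$ for an even function $\varphi\in L^1(\mathbb R)$ with $\int\varphi=\beta$. The second sum is thus $(\varphi*S_L)(u)$. By (17) and stationarity,
$$\langle M_t^{\mu\nu}\rangle^L_\beta=\int_0^t(\varphi*S_L)(u)\,du.$$

Complex conjugation in the position and occupation-number basis commutes with $H_0$ and reverses $V$. This uses that $\varepsilon$ is even and $\phi$ is real. It follows that $S_L$ is even.

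By (15), $S_L(u)$ converges boundedly to $S(u)=\operatorname{Re}c^{\mu\nu}(-u)$. This function is even and integrable, and $\int S=2D^{\mu\nu}(0)$ by (14). Let $L\to\infty$ by dominated convergence, and then let $t\to\infty$:
$$\lim_{t\to\infty}\langle M_t^{\mu\nu}\rangle_\beta=\int_0^\infty(\varphi*S)(u)\,du=\frac12\int_{\mathbb R}\varphi\int_{\mathbb R}S=\beta D^{\mu\nu}(0).$$
This is (18), and the Theorem is proved. ∎

## 7. Complement: the mobility does not vanish

**Proposition 6.** *As $\lambda\to0$, the matrix $\lambda^2D(0)$ converges to a positive definite matrix.*

*Proof.* Let $F=0$ and $\mathcal Lf(k)=\int r(k,k')[f(k')-f(k)]\,dk'$. For the empty word and $\sigma\le1$, the computation leading to (8) gives
$$Z_{0,\sigma/\lambda^2}=1+\sigma\mathcal L+O(\sigma^2+\lambda^2).$$
On an interval of length $O(\lambda^{-2})$, the diagrams covering a given time contribute $O(\lambda^2)$, by (3) and (4). Cut the interval into $n$ equal pieces, let $\lambda\to0$, and then let $n\to\infty$. This shows that $Z_{0,\sigma/\lambda^2}\to e^{\sigma\mathcal L}$ for every $\sigma\ge0$.

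Fix $e\ne0$, scaled so that $A=e\cdot V$ has norm one. Let $w$ be the word of $A((\sigma'+\sigma)/\lambda^2)\,A(\sigma'/\lambda^2)$. Cutting at the insertion times gives
$$G(w)\to e^{\sigma'\mathcal L}(A\,e^{\sigma\mathcal L}A).$$

The formula for $h$ implies $\psi(-\xi)=e^{\beta\xi}\psi(\xi)$. So $\mathcal L$ is bounded and self-adjoint on $L^2(\pi)$, where $\pi\propto e^{-\beta\varepsilon}dk$ is an invariant probability measure. Proposition 4 gives $\|G(w)-\Omega(w)\|\le Ce^{-\gamma\sigma'}$, uniformly in $\lambda$. Integrate against $\pi$, let $\lambda\to0$, and then let $\sigma'\to\infty$:
$$\langle A(\sigma/\lambda^2)A\rangle_\beta\to\|e^{\sigma\mathcal L/2}A\|^2_{L^2(\pi)}>0 .$$
By (b), the left side is bounded in modulus by $Ce^{-\gamma\sigma}$. Dominated convergence now gives
$$\lambda^2\,e\cdot D(0)e=\operatorname{Re}\int_0^\infty\langle A(\sigma/\lambda^2)A\rangle_\beta\,d\sigma\;\longrightarrow\;\int_0^\infty\|e^{\sigma\mathcal L/2}A\|_{L^2(\pi)}^2\,d\sigma>0 .\qquad∎$$
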